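\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\law}{\operatorname{law}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tends}{\rightsquigarrow}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Strictly ergodic models for locally compact amenable groups]
{Strictly Ergodic Models and Almost One-to-One Extensions for Locally Compact Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Jewett--Krieger theorem for all amenable locally compact second countable groups, unimodular or not: every free ergodic measure preserving action is isomorphic to a minimal and uniquely ergodic action on a compact metric space. The model can be built over any prescribed strictly ergodic model of a factor, and the resulting factor map can be chosen without injectivity points. If the factor is free, the factor map can instead be chosen almost one-to-one. For Abelian groups this determines which ergodic actions have a strictly ergodic almost automorphic model.
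\end{abstract}
\maketitle

\section{Introduction}

Much of the structure theory of topological dynamics compares two ways in which a factor map can be close to a conjugacy. A factor map is \emph{almost one-to-one} if its injectivity points are dense, and \emph{topo-isomorphic} if it is a measure-theoretic isomorphism for each invariant measure. It is \emph{regular} if the injectivity points have full measure for each invariant measure. For minimal actions of amenable groups, regularity implies the other two properties.

When the factor is the maximal equicontinuous factor, these properties describe well-studied classes of actions. For minimal actions the first one defines almost automorphy. The second one characterizes mean equicontinuity \cite{DG16, FGL22}. The third one characterizes diam-mean equicontinuity. This was shown for minimal actions of $\mathbb{Z}$ in \cite{GJY21}, and by Hauser \cite{Hau25} for all actions of amenable locally compact $\sigma$-compact groups, the setting called for by aperiodic order.

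A basic question lies behind this theory. Which measure preserving actions, and which measurable extensions, occur in topological models whose invariant measure is determined by the topology? Recall that an action is \emph{strictly ergodic} if it is minimal and uniquely ergodic. The theorem of Jewett \cite{Jew70} and Krieger \cite{Kri72} says that every ergodic action of $\mathbb{Z}$ has a strictly ergodic model. For $\mathbb{R}$ this is due to Jacobs \cite{Jac70} and to Denker and Eberlein \cite{DE74}. Weiss \cite{Wei85} announced extensions to further groups. The case of free actions of countable amenable groups goes back to unpublished work of Rosenthal, and a proof based on \cite{FH18} was given in \cite{Wei25}. For general locally compact groups Jahel and Zucker \cite{JZ} constructed minimal models, which carry many invariant measures. To the best of our knowledge the existence of strictly ergodic models has remained open for amenable locally compact groups. Our first result settles this problem.

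\begin{theorem}\label{the:absolute}
Every free ergodic measure preserving action of an amenable locally compact second countable group has a strictly ergodic model.
\end{theorem}

The quasi-tiling theory of Ornstein and Weiss \cite{OW87} is developed for unimodular groups. We do not use it, and Theorem \ref{the:absolute} applies for instance to the $ax+b$ group and to the minimal parabolic subgroups of real and $p$-adic semisimple groups.

Theorem \ref{the:absolute} is the case of a one-point factor in the following relative statement, which we prove in Section \ref{sec:models}. For $\mathbb{Z}$ it is the relative Jewett--Krieger theorem of Weiss \cite{Wei85}, see also \cite{BCL07}.

\begin{theorem}\label{the:relative}
Let $G$ be an amenable locally compact second countable group. Let $(X,\mu)$ be a free ergodic measure preserving action, $Y$ a strictly ergodic action, and $\pi\colon X\to Y$ an equivariant Borel map. Then there are a strictly ergodic action $X'$, a factor map $\pi'\colon X'\to Y$ and a measure-theoretic isomorphism $\iota\colon X\to X'$ with $\pi'\circ\iota=\pi$ almost everywhere.
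\end{theorem}

We call such a $\pi'$ a \emph{strictly ergodic model of $\pi$}. Only an isomorphism can have a regular model. In Sections \ref{sec:almostOneToOne} and \ref{sec:noInjectivity} we show that, in contrast, the existence of injectivity points is independent of the measure-theoretic extension.

\begin{theorem}\label{the:flexibility}
In the situation of Theorem \ref{the:relative} assume that $G$ is not compact.
\begin{itemize}
\item[(i)] If the invariant measure of $Y$ is free, then $\pi$ has a strictly ergodic model which is almost one-to-one.
\item[(ii)] $\pi$ has a strictly ergodic model without injectivity points.
\end{itemize}
\end{theorem}

For $\mathbb{Z}$, part (i) is a strictly ergodic form of the theorem of Furstenberg and Weiss \cite{FW89}, compare \cite{DL98}. Part (ii) corresponds to results of Lehrer \cite{Leh87} and of Downarowicz and Glasner \cite{DG16}. For an equicontinuous $Y$ we obtain the following counterparts of the characterization in \cite{Hau25}.

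\begin{corollary}\label{cor:equicontinuous}
Let $Y$ be a free minimal equicontinuous action of a non-compact amenable locally compact second countable group. Every ergodic extension of $Y$ is isomorphic to a strictly ergodic almost automorphic action with maximal equicontinuous factor $Y$. Moreover, $Y$ is the maximal equicontinuous factor of a minimal mean equicontinuous action which is not almost automorphic, and hence not diam-mean equicontinuous.
\end{corollary}

\begin{corollary}\label{cor:abelian}
Every ergodic measure preserving action of an Abelian locally compact second countable group has a strictly ergodic model. It has a strictly ergodic almost automorphic model if and only if the common kernel of its eigenvalues acts trivially.
\end{corollary}

As in \cite{HR73}, we obtain models from uniform partitions. In Section \ref{sec:nearlyUniform} we produce nearly uniform partitions from Ekeland's variational principle. The main difficulty is to repeat this on finer and finer scales without destroying the estimates on the earlier ones. In place of nested towers we use maximizers of a functional of the form `errors minus perimeter'. They are studied in Section \ref{sec:cuts}.

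\subsection*{Convention}
Throughout, $G$ is an amenable locally compact second countable group with identity $e$ and left Haar measure $|\cdot|$. A free ergodic action of a compact group is the translation action on the group itself, for which Theorem \ref{the:relative} is trivial. We therefore assume that $G$ is not compact. From Subsection \ref{subsec:labellings} on, $X$, $\mu$, $Y$ and $\pi$ are as in Theorem \ref{the:relative}, and $\nu=\pi_*\mu$ is the invariant measure of $Y$.

\section{Preliminaries}

\subsection{Actions}
An \emph{action} is a continuous action of $G$ on a compact metric space. All metrics are denoted by $d$. A \emph{factor map} is a continuous equivariant surjection $\pi$, and $x$ is an \emph{injectivity point} of $\pi$ if $\pi^{-1}(\pi(x))=\{x\}$. We write $\M(Z)$ for the Borel probability measures on $Z$ with the weak* topology.

A \emph{measure preserving action} is a Borel action on a standard Borel space with an invariant probability measure. It is \emph{free} if almost every point is \emph{free}, i.e.\ has trivial stabilizer. As $G$ is not compact, the orbit of a free point is a null set. Unless stated otherwise, relations between sets and functions on a measure space are meant modulo null sets. A subset of a compact metric space with a given measure is called \emph{Jordan} if its boundary is null.

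We write $(f\circ g)(x):=f(g.x)$, and $\kappa^*f:=\int f\circ g\dd\kappa(g)$ for a finite signed measure $\kappa$ on $G$. We identify $\beta\in C_c(G)$ with the measure $\beta(g)\dd g$, and a compact set $K$ with $|K|>0$ with the normalized Haar measure on $K$. This defines $\beta^*f$ and $K^*f$. All functions are real valued.

\subsection{Cross sections}
We use the following known result. For the existence of $\Sigma$ see \cite{For74} and \cite[Theorem 4.2]{KPV15}. The last assertion is the Connes--Feldman--Weiss theorem \cite{CFW81}, applied to the amenable equivalence relation induced on $\Sigma$ with its transversal measure class \cite{FHM78}.

\begin{theorem}\label{the:CFW}
Let $(Z,\lambda)$ be a free measure preserving action. After discarding an invariant null set, there are a Borel set $\Sigma\subseteq Z$, an identity neighbourhood $U$ and a compact $L_0\subseteq G$ such that $U\times\Sigma\to Z$, $(g,s)\mapsto g.s$ is injective and $L_0.\Sigma=Z$. Moreover, the orbit equivalence relation on $\Sigma$ is an increasing union of Borel equivalence relations $R_n$ with finite classes.
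\end{theorem}

For compact $K$ the sets $Uk$ with $k\in K$ and $k.z\in\Sigma$ are disjoint. Hence the cardinality of $\Sigma\cap K.z$ is bounded independently of $z$.

\begin{lemma}\label{lem:tiles}
Let $(Z,\lambda)$ be a free measure preserving action, $W\subseteq G$ compact and $\epsilon>0$. On any sufficiently small invariant conull set of free points there are Borel maps $r$ and $\rho$ with $z=\rho(z).r(z)$, such that for some compact $L\subseteq G$ the set
\[Z':=\{z;\ \rho(z)\in L\text{ and }r(g.z)=r(z)\text{ for all }g\in W\}\]
contains a Borel set of measure larger than $1-\epsilon$.
\end{lemma}
\begin{proof}
Choose a Borel map $s\colon Z\to\Sigma$ with $z\in L_0.s(z)$, and let $r_n$ be $s$ followed by a Borel selector for $R_n$. The set $s((W\cup\{e\}).z)$ is contained in the finite set $\Sigma\cap L_0^{-1}(W\cup\{e\}).z$, which lies in one $R_n$-class for large $n$. Take $r:=r_n$ with $n$ large, and then $L$ large.
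\end{proof}

Note that $\rho(g.z)=g\rho(z)$ for $z\in Z'$ and $g\in W$.

\begin{lemma}\label{lem:freeCompact}
Every free measure preserving action has an equivariant Borel map, defined on an invariant conull set, into an action all of whose points are free.
\end{lemma}
\begin{proof}
Fix $g_0\neq e$ and a compact symmetric identity neighbourhood $V$ with $g_0\notin V^3$. A finite union $\Sigma'$ of translates of $\Sigma$ satisfies $V.\Sigma'=Z$. Join distinct $s,s'\in\Sigma'$ by an edge if $s'\in V^2\{g_0,g_0^{-1}\}V^2.s$. This Borel graph has bounded degree, so $\Sigma'$ is a finite union of independent Borel sets $\Sigma_j$ \cite[Proposition 4.6]{KST99}. Take a continuous $\beta\colon G\to[0,1]$ which is $1$ on $V$ and $0$ outside $V^2$, and put
\[f_j(z):=\max\big(\{0\}\cup\{\beta(g);\ z\in g.\Sigma_j\}\big).\]
Then $\sup|f_j\circ h-f_j|\to0$ as $h\to e$. If $z\in V.\Sigma_j$, then $f_j(z)=1$, while independence and freeness give $f_j(g_0.z)=0$. Hence $\max_j|f_j(g.z)-f_j(z)|\geq1/2$ for all $z$ and all $g$ in a neighbourhood of $g_0$.

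Countably many such neighbourhoods cover $G\setminus\{e\}$. Using all the corresponding functions $f$, map $z$ to $(g\mapsto f(g.z))_f\in C(G,[0,1])^{\mathbb{N}}$. By the Arzel\`a--Ascoli theorem the closure of the image is compact for locally uniform convergence. The group acts on it by right translation, and the above inequalities show that every point is free.
\end{proof}

\subsection{Labellings}\label{subsec:labellings}
A \emph{labelling} is a Borel map $a\colon X\to A$ into a finite set. Let $\Omega_A$ be the set of all $w=(w_\alpha)\in L^\infty(G)^A$ with $w_\alpha\geq0$ and $\sum_\alpha w_\alpha=1$. With the weak* topology and $(h.w)(g):=w(gh)$ it is an action. We regard maps $G\to A$ as elements of $\Omega_A$. The \emph{name map} of $a$ is the equivariant map
\[\hat a\colon X\to Y\times\Omega_A,\qquad \hat a(x):=\big(\pi(x),\,g\mapsto a(g.x)\big).\]
For $\mu(E)>0$ let $\mu_E$ be the normalized restriction of $\mu$ to $E$. We put $\law_E(a):=\hat a_*\mu_E$ and $\law(a):=\law_X(a)$.

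The \emph{local functions} on $Y\times\Omega_A$ are those obtained from $C(Y)$ and the functions $w\mapsto\int\beta w_\alpha\dd g$, $\beta\in C_c(G)$, by finitely many linear combinations, products, absolute values and averages $K^*$. By the Stone--Weierstrass theorem they are dense in $C(Y\times\Omega_A)$. Induction on these operations shows that every local function $\varphi$ is \emph{controlled} by a finite, symmetric, absolutely continuous measure $\kappa$ of compact support, in the sense that
\begin{equation}\label{eq:control}
|\varphi(y,w)-\varphi(y,w')|\leq\kappa(\{g;\ w(g)\neq w'(g)\}).
\end{equation}

\section{Almost invariant sets}

Fix a probability measure $p$ on $G$ equivalent to Haar measure. For $\mu(E)>0$ put
\[\partial(E):=\int\frac{\mu(E\Delta g.E)}{\mu(E)}\dd p(g).\]
A sequence $(E_i)$ is called \emph{almost invariant} if $\partial(E_i)\to0$. It is allowed that $\mu(E_i)\to0$, and also that $E_i=X$. An equivalent condition is that $\mu(E_i\Delta g.E_i)/\mu(E_i)\to0$ for every $g$. Indeed, along any subsequence the elements $g$ with this property form a subgroup, and a conull subgroup equals $G$.

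For an almost invariant sequence, uniformly bounded $f_i$ and a probability measure $\kappa$ on $G$ we have
\begin{equation}\label{eq:invariance}
\mu_{E_i}(\kappa^*f_i)-\mu_{E_i}(f_i)\to0.
\end{equation}
Thus, if $q$ is an equivariant Borel map from $X$ into an action, all cluster points of $(q_*\mu_{E_i})$ are invariant. In particular $\pi_*\mu_{E_i}\to\nu$.

\subsection{Uniform functions}
We call $f\in L^\infty(\mu)$ \emph{uniform} if $\mu_{E_i}(f)\to\mu(f)$ for every almost invariant sequence.

\begin{lemma}\label{lem:uniform}
If $\limsup_i\mu_{E_i}(f)\leq c$ for all almost invariant sequences, then $\limsup_n\operatorname{ess\,sup}F_n^*f\leq c$ for every left F\o lner sequence $(F_n)$.
\end{lemma}
\begin{proof}
We use the level set argument of \cite{Nam64}. Suppose that, along a subsequence, $F_n^*f>c+2\epsilon$ on a set $B_n$ of positive measure. Let $u_n$ be the density of $|F_n|^{-1}\int_{F_n}g_*\mu_{B_n}\dd g$. Then $\mu(u_nf)>c+2\epsilon$, and the F\o lner property gives $\delta_n:=\int\|u_n-u_n\circ g\|_1\dd p(g)\to0$. Choose $M_n\to\infty$ with $M_n\delta_n\leq\epsilon$. For $E_{n,s}:=\{u_n>s\}$ we get
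\[\int_0^\infty\mu(E_{n,s})\big(\mu_{E_{n,s}}(f)-c-\epsilon-M_n\partial(E_{n,s})\big)\dd s>0.\]
So some level set $E_n$ has $\mu_{E_n}(f)>c+\epsilon+M_n\partial(E_n)$. As $f$ is bounded, $(E_n)$ is almost invariant, a contradiction.
\end{proof}

\begin{proposition}\label{pro:model}
Let $f_1,f_2,\dots\in L^\infty(\mu)$ generate the $\sigma$-algebra of $X$. Let $\mathcal{A}\subseteq L^\infty(\mu)$ be the closed algebra generated by $C(Y)\circ\pi$ and all $\beta^*f_j$ with $\beta\in C_c(G)$. If all elements of $\mathcal{A}$ are uniform, then the spectrum $X'$ of $\mathcal{A}$, with its natural map to $Y$, is a strictly ergodic model of $\pi$.
\end{proposition}
\begin{proof}
The algebra $\mathcal{A}$ is separable and invariant, and $g\mapsto f\circ g$ is norm continuous for $f\in\mathcal{A}$. So $X'$ is an action, and $\mu$ induces an invariant measure $\mu'$ of full support on it. Since $\nu$ has full support, $C(Y)$ embeds into $\mathcal{A}$, which gives a factor map $X'\to Y$. Each $f_j$ is an $L^1$-limit of functions $\beta^*f_j$. Hence the measure algebras of $\mu$ and $\mu'$ are equivariantly isomorphic over $Y$, and the isomorphism is realized by a point map \cite{Mac62}.

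By Lemma \ref{lem:uniform} we have $F_n^*f\to\mu'(f)$ uniformly for $f\in C(X')$. Thus $\mu'$ is the only invariant measure, and since it has full support every orbit is dense.
\end{proof}

\subsection{Approximations}
Fix an almost invariant sequence $(E_i)$ and write $\|f\|_{E_i}:=\mu_{E_i}(|f|)$. An \emph{approximation} consists of an action $Z$, an equivariant Borel map $\theta\colon X\to Z$ and Borel maps $\theta_i\colon X\to Z$ such that
\[(\theta_i)_*\mu_{E_i}\to\theta_*\mu\quad\text{and}\quad\int d(\theta_i(g.x),g.\theta_i(x))\dd\mu_{E_i}(x)\to0\text{ for all }g.\]
Let $\mathcal{B}$ be the invariant $\sigma$-algebra generated by $\theta$. For a bounded sequence $(f_i)$ in $L^\infty(\mu)$ and $f\in L^\infty(\mu)$ we write $f_i\tends f$ if for each $\epsilon>0$ there is $\varphi\in C(Z)$ with
\[\|f-\varphi\circ\theta\|_1<\epsilon\quad\text{and}\quad\limsup_i\|f_i-\varphi\circ\theta_i\|_{E_i}<\epsilon.\]
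In this case $f$ is $\mathcal{B}$-measurable. For sets and labellings the same symbol refers to the indicator functions of the sets and of the level sets, respectively.

\begin{lemma}\label{lem:calculus}
Every approximation has the following properties.
\begin{itemize}
\item[(i)] If $f_i\tends f$, then $\mu_{E_i}(f_i)\to\mu(f)$.
\item[(ii)] The relation $\tends$ is preserved by linear combinations, products, absolute values and the operators $\kappa^*$, in particular by translations.
\item[(iii)] Let $(f_i)$ and $f$ be bounded. If for each $\epsilon>0$ there are $f_i'\tends f'$ with $\|f-f'\|_1\leq\epsilon$ and $\limsup_i\|f_i-f_i'\|_{E_i}\leq\epsilon$, then $f_i\tends f$.
\item[(iv)] For each $\mathcal{B}$-measurable $f$ with values in a compact interval there are $f_i\tends f$ with values in that interval. For each $B\in\mathcal{B}$ there are sets $B_i\tends B$.
\end{itemize}
\end{lemma}
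\begin{proof}
By truncation the functions $\varphi$ can be taken to obey any common bound of $f$ and the $f_i$. With this remark (i), (iii) and the algebraic part of (ii) follow from the definition. For $\kappa^*$ use $\kappa^*\varphi$, together with \eqref{eq:invariance}, the asymptotic equivariance of $\theta_i$ and dominated convergence.

For (iv) choose $\varphi_m$ with values in the interval and $\|f-\varphi_m\circ\theta\|_1<2^{-m}$. Let $m(i)\to\infty$ so slowly that $\|(\varphi_m-\varphi_{m(i)})\circ\theta_i\|_{E_i}<2^{-m+2}$ for all $m\leq m(i)$, and put $f_i:=\varphi_{m(i)}\circ\theta_i$. For $f=\one_B$ take $B_i:=\{f_i>1/2\}$ and note that $|\one_{B_i}-f_i|\leq2f_i(1-f_i)\tends0$.
\end{proof}

\begin{lemma}\label{lem:names}
Suppose that $\law_{E_i}(a_i)\to\law(a)$, and consider the approximation $\theta:=\hat a$, $\theta_i:=\hat a_i$. Then $a_i\tends a$. Whenever labellings satisfy $c_i\tends c$, we have $\varphi\circ\hat c_i\tends\varphi\circ\hat c$ for all local $\varphi$, and $\law_{E_i}(c_i)\to\law(c)$.
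\end{lemma}
\begin{proof}
The second assertion follows from Lemma \ref{lem:calculus} by induction on the construction of $\varphi$. For the first let $f_i$ and $f$ be the indicator functions of $\{a_i=\alpha\}$ and $\{a=\alpha\}$, and let $\varphi$ be continuous. Given $\epsilon>0$, choose a probability density $\beta\in C_c(G)$ with $\|\varphi\circ g-\varphi\|_\infty\leq\epsilon$ on its support. By \eqref{eq:invariance}, $\mu_{E_i}(f_i\cdot\varphi\circ\hat a_i)$ is within $\epsilon+o(1)$ of $\mu_{E_i}(\beta^*f_i\cdot\varphi\circ\hat a_i)$. Since $\beta^*f_i$ is a fixed continuous function of $\hat a_i$, the latter converges to $\mu(\beta^*f\cdot\varphi\circ\hat a)$, which is within $\epsilon$ of $\mu(f\cdot\varphi\circ\hat a)$. Hence $\mu_{E_i}(f_i\cdot\varphi\circ\hat a_i)\to\mu(f\cdot\varphi\circ\hat a)$. As $f_i^2=f_i$, this gives
\[\mu_{E_i}\big((f_i-\varphi\circ\hat a_i)^2\big)\to\mu\big((f-\varphi\circ\hat a)^2\big).\]
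The right side can be made arbitrarily small, because $f$ is an $L^2$-limit of functions $\beta^*f$.
\end{proof}

\section{Nearly uniform labellings}\label{sec:nearlyUniform}

We first show that the statistics of a labelling can be imitated on almost invariant sets.

\begin{lemma}\label{lem:imitation}
Let $a\colon X\to A$ be a labelling, $\varphi$ a local function, $(E_i)$ almost invariant and $\epsilon>0$. There is a labelling $c\colon X\to A$ with
\[\liminf_i\mu_{E_i}(\varphi\circ\hat c)\leq\mu(\varphi\circ\hat a)+\epsilon.\]
\end{lemma}
\begin{proof}
Let $q_0\colon X\to Z_0$ be given by Lemma \ref{lem:freeCompact}, and put $Z:=Y\times Z_0$ and $q:=(\pi,q_0)$. After passing to a subsequence, $q_*\mu_{E_i}$ converges to an invariant measure $\lambda$, and $(Z,\lambda)$ is free. The projection $\pi_Z\colon Z\to Y$ maps $\lambda$ to $\nu$. We use it to define name maps of labellings of $Z$.

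Let $(\mu_y)$ be the disintegration of $\mu$ over $\nu$. We may assume that $g_*\mu_y=\mu_{g.y}$ and $\mu_y(\pi^{-1}(y))=1$ for all $g$ and all $y$ in an invariant conull set \cite[Appendix B]{Zim84}. Choose a Borel map $s\colon Y\times[0,1]\to X$ such that $s(y,\cdot)$ maps Lebesgue measure to $\mu_y$. Let $\kappa$ control $\varphi$, and apply Lemma \ref{lem:tiles} to $(Z,\lambda)$ with $W:=\operatorname{supp}\kappa$. For $t\in[0,1]$ define
\[x_t(z):=\rho(z).s(\pi_Z(r(z)),t),\qquad c_t(z):=a(x_t(z)).\]
For almost every $z$ the map $t\mapsto x_t(z)$ has distribution $\mu_{\pi_Z(z)}$. For $z\in Z'$ and $g\in W$ we have $c_t(g.z)=a(g.x_t(z))$. By \eqref{eq:control} it follows that
\[\int_0^1\varphi(\hat c_t(z))\dd t=\mu_{\pi_Z(z)}(\varphi\circ\hat a)\qquad\text{for almost every }z\in Z'.\]
We integrate over $z$. If $\lambda(Z')$ was chosen close enough to $1$, there is $t$ with $\lambda(\varphi\circ\hat c_t)<\mu(\varphi\circ\hat a)+\epsilon$.

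By \eqref{eq:control} this inequality persists for labellings close to $c_t$ in measure. So it holds for a labelling $c'$ with Jordan level sets. For almost every $z$ and almost every $g$, the point $g.z$ is a continuity point of $c'$. Hence $\hat c'$ is continuous $\lambda$-almost everywhere, and $c:=c'\circ q$ satisfies $\mu_{E_i}(\varphi\circ\hat c)\to\lambda(\varphi\circ\hat c')$.
\end{proof}

\begin{proposition}\label{pro:nearlyUniform}
Let $a\colon X\to A$ be a labelling, $\mathcal{U}$ a neighbourhood of $\law(a)$ in $\M(Y\times\Omega_A)$ and $\delta\in(0,1)$. There are a labelling $b\colon X\to A$, a local function $\xi\geq0$ and $\eta>0$ such that
\begin{itemize}
\item[(i)] $\mu(a\neq b)<\delta$ and $\xi\circ\hat b=0$ almost everywhere,
\item[(ii)] $\law_E(c)\in\mathcal{U}$ for every labelling $c\colon X\to A$ and every set $E$ with $\partial(E)<\eta$ and $\mu_E(\xi\circ\hat c)<3\eta$.
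\end{itemize}
\end{proposition}
\begin{proof}
Choose local functions $\varphi_1,\dots,\varphi_r$ and $\gamma>0$ such that, with $m_j:=\mu(\varphi_j\circ\hat a)$, the set $\mathcal{U}$ contains all $\lambda$ with $\max_j|\lambda(\varphi_j)-m_j|<4\gamma$. By the mean ergodic theorem there is a compact $K$ such that $\varphi:=\sum_j|K^*\varphi_j-m_j|$ satisfies $\mu(\varphi\circ\hat a)<\gamma\delta$. Let $\kappa$ control $\varphi$.

The labellings $X\to A$ form a complete metric space under $\mu(c\neq c')$, on which $V(c):=\mu(\varphi\circ\hat c)$ is continuous and non-negative. Ekeland's variational principle \cite{Eke74} provides $b$ with
\[V(b)+\gamma\mu(a\neq b)\leq V(a),\qquad V(b)\leq V(b')+\gamma\mu(b\neq b')\text{ for all }b'.\]
In particular $\mu(a\neq b)<\delta$.

Let $(E_i)$ be almost invariant and such that $\mu_{E_i}(\varphi\circ\hat b)$ converges. Lemma \ref{lem:imitation} gives $c$ with $\liminf_i\mu_{E_i}(\varphi\circ\hat c)\leq\gamma$. Let $b_i$ equal $c$ on $E_i$ and $b$ elsewhere. By \eqref{eq:control},
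\[-\gamma\mu(E_i)\leq V(b_i)-V(b)\leq\int_{E_i}(\varphi\circ\hat c-\varphi\circ\hat b)\dd\mu+\int\mu(E_i\Delta g.E_i)\dd\kappa(g).\]
Dividing by $\mu(E_i)$ we get $\lim_i\mu_{E_i}(\varphi\circ\hat b)\leq2\gamma$. In view of \eqref{eq:invariance}, every almost invariant sequence thus satisfies $\limsup_i|\mu_{E_i}(\varphi_j\circ\hat b)-m_j|\leq2\gamma$.

By Lemma \ref{lem:uniform} there is a compact $T$ with $\|(T^*\varphi_j)\circ\hat b-m_j\|_\infty\leq3\gamma$ for all $j$. Then (i) holds for
\[\xi:=\sum_j\max\{|T^*\varphi_j-m_j|-3\gamma,\,0\}.\]
For any $c$ and $E$ we have
\[|\mu_E(\varphi_j\circ\hat c)-m_j|\leq3\gamma+\mu_E(\xi\circ\hat c)+\frac{\|\varphi_j\|_\infty}{|T|}\int_T\frac{\mu(E\Delta g.E)}{\mu(E)}\dd g.\]
The last term tends to $0$ with $\partial(E)$, so (ii) holds for small $\eta$.
\end{proof}

\section{Cuts and cleaning}\label{sec:cuts}

\subsection{Cuts}
Let $\kappa$ be a finite symmetric measure on $G$. For $h\in L^\infty(\mu)$ and measurable $u\colon X\to[0,1]$ put
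\[P(u):=\frac12\int\|u-u\circ g\|_1\dd\kappa(g),\qquad J_h(u):=\mu(hu)-P(u).\]
We identify sets with their indicator functions. Then $P(C)=\int_C\kappa^*\one_{X\setminus C}\dd\mu$, and $J_h(C)$ is the integral of
\[j(h,C):=\one_C\cdot(h-\kappa^*\one_{X\setminus C}).\]
Note that $P(E)/\mu(E)$ tends to $0$ with $\partial(E)$. A \emph{cut} of $h$ is a set which maximizes $J_h$ among all sets. The next lemma is the analogue of standard facts on total variation minimization, see for example \cite{ACC05}.

\begin{lemma}\label{lem:cuts}
Let $h,h'\in L^\infty(\mu)$.
\begin{itemize}
\item[(i)] $h$ has a cut. If the cut is unique, then its indicator function is the only maximizer of $J_h$ among all $u\colon X\to[0,1]$.
\item[(ii)] Let $C$ and $C'$ be cuts of $h$ and $h'$. If $h'\leq h-t$ outside $C$ for some $t>0$, then $C'\subseteq C$.
\item[(iii)] For all but countably many $t\in\mathbb{R}$ the cut of $h-t$ is unique.
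\end{itemize}
\end{lemma}
\begin{proof}
(i): The functional $J_h$ is concave and norm continuous on the weakly compact convex set $\{0\leq u\leq1\}\subseteq L^2(\mu)$, so it has a maximizer. Since $J_h(u)=\int_0^1J_h(\{u>s\})\dd s$, almost every level set of a maximizer is a cut.

(ii): From $P(C\cap C')+P(C\cup C')\leq P(C)+P(C')$ we get
\[0\geq J_{h'}(C\cap C')-J_{h'}(C')\geq J_h(C)-J_h(C\cup C')+t\mu(C'\setminus C)\geq t\mu(C'\setminus C).\]

(iii): The same inequality for $P$ shows that the union and the intersection of two cuts of $h-t$ are cuts. So if the cut is not unique, the measures of the cuts span a non-degenerate interval. By (ii) the interiors of these intervals are disjoint for different $t$.
\end{proof}

Although cuts are defined by a global condition, they are determined by local statistics in the following sense.

\begin{lemma}\label{lem:cutStability}
Consider an approximation along $(E_i)$. Suppose that $h_i\tends h$, that $C_i$ is a cut of $h_i$, and that $h$ has a unique cut $C$. Then $C_i\tends C$.
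\end{lemma}
\begin{proof}
Conditional expectation onto the invariant $\sigma$-algebra $\mathcal{B}$ does not decrease $J_h$. Hence $C\in\mathcal{B}$ by Lemma \ref{lem:cuts}(i), and there are sets $B_i\tends C$. Comparing $C_i$ with $(B_i\cap E_i)\cup(C_i\setminus E_i)$ gives
\[\mu_{E_i}(j(h_i,C_i))\geq\mu_{E_i}(j(h_i,B_i))-2P(E_i)/\mu(E_i).\]
By Lemma \ref{lem:calculus} the right side converges to $J_h(C)$.

It suffices to show that every subsequence has a further subsequence along which $\mu_{E_i}(C_i\Delta B_i)\to0$. If $f_i\tends f$ and $f_i'\tends f'$, then $\|f_i-f_i'\|_{E_i}\to\|f-f'\|_1$. Since $L^1(\mathcal{B})$ is separable, we can therefore pass to a subsequence such that $\lim_i\mu_{E_i}(\one_{C_i}f_i)$ exists whenever $f_i\tends f$, and depends only on $f$. By Lemma \ref{lem:calculus} this is a positive linear functional on $L^\infty(\mathcal{B})$ dominated by $\mu$. So it equals $\mu(uf)$ for a $\mathcal{B}$-measurable $u\colon X\to[0,1]$.

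Fix $g\in G$, let $\sigma$ be the sign of $u-u\circ g$, and take $\sigma_i\tends\sigma$ with $|\sigma_i|\leq1$. Using \eqref{eq:invariance} we obtain
\begin{align*}
\|u-u\circ g\|_1
&=\mu\big(u\cdot(\sigma-\sigma\circ g^{-1})\big)
=\lim_i\mu_{E_i}\big((\one_{C_i}-\one_{C_i}\circ g)\,\sigma_i\big)\\
&\leq\liminf_i\|\one_{C_i}-\one_{C_i}\circ g\|_{E_i}
=2\liminf_i\mu_{E_i}\big(\one_{C_i}\cdot(\one_{X\setminus C_i}\circ g)\big).
\end{align*}
Fatou's lemma yields $J_h(u)\geq\limsup_i\mu_{E_i}(j(h_i,C_i))\geq J_h(C)$, and hence $u=\one_C$. Thus $\mu_{E_i}(C_i)$, $\mu_{E_i}(C_i\cap B_i)$ and $\mu_{E_i}(B_i)$ all converge to $\mu(C)$.
\end{proof}

\subsection{Cleaning}
Let $\xi\geq0$ be a local function on $Y\times\Omega_A$, controlled by $\kappa$. We think of $\xi\circ\hat c$ as the error of the labelling $c$. Given labellings $c_1,\dots,c_m\colon X\to A$ and \emph{thresholds} $0<t_1<\dots<t_m$, put $h_1:=\xi\circ\hat c_1$. For $j=1,\dots,m$ let $C_j$ be a cut of $h_j-t_j$, and for $j<m$ put
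\[h_{j+1}:=\one_{X\setminus C_j}\cdot h_j+\one_{C_j}\cdot\big(\xi\circ\hat c_{j+1}+\kappa^*\one_{X\setminus C_j}\big).\]
By Lemma \ref{lem:cuts}(ii) we have $C_1\supseteq C_2\supseteq\dots\supseteq C_m$. Put $\ell:=1+\sum_{j<m}\one_{C_j}$. We call the labelling
\[c(x):=c_{\ell(x)}(x)\]
a \emph{cleaning} of $(c_1,\dots,c_m)$, and $C_m$ its \emph{last cut}. The important feature of the next estimate is that its constants do not depend on $m$.

\begin{lemma}\label{lem:cleaning}
If $\xi\circ\hat c_m=0$, then the last cut is empty, and for all measurable $E$ we have
\[\int_E\xi\circ\hat c\dd\mu\leq2t_m\mu(E)+3P(E).\]
\end{lemma}
\begin{proof}
The case $m=1$ is clear. For $m>1$ we have $h_m=\kappa^*\one_{X\setminus C_{m-1}}\leq\kappa^*\one_{X\setminus C_m}$ on $C_m$. Hence $0\leq J_{h_m-t_m}(C_m)\leq-t_m\mu(C_m)$, so $C_m$ is empty. That the empty set is a cut means
\begin{equation}\label{eq:emptyCut}
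\int_Eh_m\dd\mu\leq t_m\mu(E)+P(E)\qquad\text{for all }E.
\end{equation}
Since the cuts are nested,
\[h_m(x)=\xi(\hat c_{\ell(x)}(x))+\kappa(\{g;\ \ell(g.x)<\ell(x)\}).\]
So \eqref{eq:control} gives $\xi(\hat c(x))\leq h_m(x)+\kappa(\{g;\ \ell(g.x)>\ell(x)\})$. We integrate the last term over $x\in E$. The pairs $(x,g)$ with $g.x\notin E$ contribute at most $P(E)$. For the remaining pairs we substitute $(g.x,g^{-1})$, which preserves $\mu\otimes\kappa$, and find that they contribute at most $\int_Eh_m\dd\mu$. Now apply \eqref{eq:emptyCut}.
\end{proof}

\section{Strictly ergodic models}\label{sec:models}

We will construct labellings $a_k,b_k\colon X\to A_k$ and local functions $\xi_k\geq0$ with $\xi_k\circ\hat b_k=0$, such that $a_{k+1}$ determines $a_k$ and $b_k$. For $k<l$ there are then maps $\tau_{k,l}\colon A_l\to A_k$ with
\[\tau_{k,l}\circ a_l=b_k.\]
We fix these maps, a measure $\kappa_k$ controlling $\xi_k$, and write $P_k$ for the associated functional.

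\subsection{Runs}
Assume that $a_1,\dots,a_n$ and $(b_k,\xi_k)_{k<n}$ are given. Let $t=(t_{k,l})_{1\leq k<l\leq n}$ be positive numbers, strictly increasing in $l$. A \emph{run of depth $n$} with thresholds $t$ is a tuple of labellings $z_k\colon X\to A_k$, $k\leq n$, obtained as follows. The \emph{input} $z_n$ is arbitrary. For $k=n-1,\dots,1$ the labelling $z_k$ is a cleaning of
\[(\tau_{k,k+1}\circ z_{k+1},\ \dots,\ \tau_{k,n}\circ z_n)\]
with respect to $\xi_k$ and the thresholds $t_{k,k+1},\dots,t_{k,n}$. A \emph{loose run} is defined in the same way, except that $z_k$ only has to agree with such a cleaning outside its last cut.

\begin{remark}\label{rem:truncation}
If $(z_1,\dots,z_n)$ is a run and $m<n$, then $(z_1,\dots,z_m)$ is a loose run of depth $m$. Indeed, the first $m-k$ cuts in the cleaning that defines $z_k$ involve only $z_{k+1},\dots,z_m$, and all further cuts are contained in the last of them.
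\end{remark}

\begin{lemma}\label{lem:runStability}
Let $(z_1,\dots,z_m)$ be a run with input $a_m$ and thresholds $t$ in which all cuts are unique. Let $(z_{1,i},\dots,z_{m,i})$ be loose runs whose thresholds converge to $t$.
\begin{itemize}
\item[(i)] If $\mu(z_{m,i}\neq a_m)\to0$, then $\mu(z_{k,i}\neq z_k)\to0$ for all $k\leq m$.
\item[(ii)] If $(E_i)$ is almost invariant and $\law_{E_i}(z_{m,i})\to\law(a_m)$, then
\[\law_{E_i}(z_{1,i},\dots,z_{m,i})\to\law(z_1,\dots,z_m).\]
\end{itemize}
\end{lemma}
\begin{proof}
We use approximations as in Lemma \ref{lem:names} with $\theta=\hat a_m$. In (i) take $E_i=X$ and $\theta_i=\theta$, so that $\tends$ is bounded $L^1$-convergence to a $\mathcal{B}$-measurable limit. In (ii) take $\theta_i=\hat z_{m,i}$. In both cases $z_{m,i}\tends a_m$, and it suffices to show that $z_{k,i}\tends z_k$ for all $k$.

Assume this for the indices above $k$. Apply Lemmas \ref{lem:calculus}, \ref{lem:names} and \ref{lem:cutStability} successively to $h_1,C_1,h_2,C_2,\dots$ in the $k$-th cleaning. They show that these objects, and hence the cleanings themselves, converge in the sense of $\tends$ to those of the given run. The last cut of the given run is empty by Lemma \ref{lem:cleaning}, because $\tau_{k,m}\circ a_m=b_k$. So the $\mu_{E_i}$-measure of the last cut of the $i$-th loose run tends to $0$, and $z_{k,i}\tends z_k$.
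\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{the:relative}]
Let $X_1,X_2,\dots$ generate the $\sigma$-algebra of $X$ and put $a_1:=\one_{X_1}$. At the beginning of step $m$ we are given $a_1,\dots,a_m$, the data $(b_k,\xi_k,\eta_k)$ for $k<m$, and non-empty open intervals
\[I_{k,l}\subseteq\Big(\eta_k\big(1-\tfrac1l\big),\ \eta_k\big(1-\tfrac1{l+1}\big)\Big),\qquad k<l\leq m.\]
Thresholds taken from these intervals are strictly increasing in $l$ and smaller than $\eta_k$. We also fix a compatible metric $D_m$ on $\M(Y\times\Omega_{A_1\times\dots\times A_m})$ for which the projection to the preceding space is $1$-Lipschitz.

\emph{Step $m$.} Choose thresholds $t^m_{k,l}\in I_{k,l}$ one after the other, in the order in which they are used in a run with input $a_m$. By Lemma \ref{lem:cuts}(iii) we can do so in such a way that all cuts are unique. Denote the resulting run by $(z^m_1,\dots,z^m_m)$.

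By Lemma \ref{lem:runStability} we can shrink the intervals $I_{k,l}$ around $t^m_{k,l}$ and find $\delta_m\in(0,1)$ and a neighbourhood $\mathcal{U}_m$ of $\law(a_m)$, such that every loose run $(z_1,\dots,z_m)$ with thresholds in the new intervals has the following properties.
\begin{itemize}
\item[(A$_m$)] If $\mu(z_m\neq a_m)<\delta_m$, then $\mu(z_k\neq z^m_k)<2^{-m}$ for all $k\leq m$.
\item[(B$_m$)] If $\partial(E)<\delta_m$ and $\law_E(z_m)\in\mathcal{U}_m$, then
\[D_m\big(\law_E(z_1,\dots,z_m),\ \law(z^m_1,\dots,z^m_m)\big)\leq2^{-m}.\]
\end{itemize}
Apply Proposition \ref{pro:nearlyUniform} to $a_m$, $\mathcal{U}_m$ and $\delta_m$ to obtain $b_m$, $\xi_m$ and $\eta_m$. Put $a_{m+1}:=(a_m,b_m,\one_{X_{m+1}})$, and let the intervals $I_{k,m+1}$ be as large as allowed. This completes step $m$.

\emph{Convergence.} Intervals are only ever shrunk. So by Remark \ref{rem:truncation} the properties (A$_m$) and (B$_m$) apply to $(z^n_1,\dots,z^n_m)$ for every $n>m$. Since $z^{m+1}_m=\tau_{m,m+1}\circ a_{m+1}=b_m$, property (A$_m$) gives $\mu(z_k^{m+1}\neq z_k^m)<2^{-m}$ for $k\leq m$. Hence $z^n_k$ converges in measure to a labelling $z^\infty_k$ with $\mu(z^\infty_k\neq a_k)\leq2^{-k+1}$. As $a_k$ determines $X_1,\dots,X_k$, the labellings $z^\infty_k$ generate the $\sigma$-algebra of $X$.

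\emph{Uniformity.} For $n>m$ the labelling $z^n_m$ is a cleaning of a tuple whose last entry is $b_m$. Lemma \ref{lem:cleaning} gives
\[\mu_E(\xi_m\circ\hat z^n_m)\leq2\eta_m+3P_m(E)/\mu(E).\]
By Proposition \ref{pro:nearlyUniform}(ii) there is thus $\delta_m'\in(0,\delta_m)$, independent of $n$, such that $\partial(E)<\delta'_m$ implies $\law_E(z^n_m)\in\mathcal{U}_m$. We apply (B$_m$) and let $n\to\infty$ with $E$ fixed. Since the same can be done for $X$ in place of $E$, we obtain
\[D_m\big(\law_E(z^\infty_1,\dots,z^\infty_m),\ \law(z^\infty_1,\dots,z^\infty_m)\big)\leq2^{-m+1}\quad\text{whenever }\partial(E)<\delta_m'.\]
By the choice of the metrics the same bound holds for the first $k\leq m$ labellings. Letting $m\to\infty$ we conclude that $\law_{E_i}(z^\infty_1,\dots,z^\infty_k)\to\law(z^\infty_1,\dots,z^\infty_k)$ for every $k$ and every almost invariant sequence.

Thus every continuous function of the name map of $(z^\infty_1,\dots,z^\infty_k)$ is uniform. The uniform functions form a closed subspace of $L^\infty(\mu)$, so Proposition \ref{pro:model} applies to the indicator functions of the sets $\{z^\infty_k=\alpha\}$.
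\end{proof}

\section{Almost one-to-one models}\label{sec:almostOneToOne}

In this section $\nu$ is free. By Theorem \ref{the:relative} we may assume that $X$ is a strictly ergodic action and $\pi$ a factor map. Fix a free point $y_0\in Y$ and $x_0\in\pi^{-1}(y_0)$. As in \cite{FW89}, we overwrite a small part of each orbit with pieces of the orbit of $x_0$. To preserve unique ergodicity we arrange that the boundaries of all large pieces stay in a closed subset of $Y$ of small measure. Inclusions between subsets of $Y$ are meant literally in this section.

\begin{lemma}\label{lem:boundedPaths}
For every compact symmetric identity neighbourhood $F$ and $\epsilon>0$ there are an open $O\subseteq Y$ with $\nu(O)>1-\epsilon$ and a compact $L\subseteq G$ with the following property. If $g_0=e$, $g_{j+1}\in Fg_j$ for $j<r$, and $g_0.y,\dots,g_r.y\in O$ for some $y$, then $g_r\in L$.
\end{lemma}
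\begin{proof}
Apply Lemma \ref{lem:tiles} to $(Y,\nu)$ and $W=F$, obtaining a compact $L'\subseteq G$ and a compact subset $B$ of the set $Z'$ with $\nu(B)>1-\epsilon$. A path as in the statement with all $g_j.y\in B$ has $g_r=\rho(g_r.y)\rho(y)^{-1}\in L'L'^{-1}$. Let $L$ be a compact neighbourhood of $L'L'^{-1}$.

Suppose that the statement fails for every neighbourhood $O$ of $B$. For each $O$ choose a shortest offending path. It lies in $FL$ and satisfies $g_j\notin Fg_i$ for $j>i+1$. As $FL$ is compact and $F$ is an identity neighbourhood, its length is bounded independently of $O$. Letting $O$ shrink to $B$ and passing to a limit, we find a path in $B$ that ends outside the interior of $L$, a contradiction.
\end{proof}

Fix increasing compact symmetric identity neighbourhoods $F_n$ with union $G$.

\begin{lemma}\label{lem:shapes}
There are open sets $O_n\subseteq Y$ with $\nu(O_n)>1-2^{-n}$ and compact sets $K_m\supseteq F_m$ such that, whenever $n\leq m$ and $g.y_0\in O_n$, the set $F_ng$ is contained in $K_m$ or disjoint from it.
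\end{lemma}
\begin{proof}
We define $O_n$ and compact sets $H_n,L_n\ni e$ recursively. Let $H_n$ be a symmetric neighbourhood of $(L_1\cdots L_{n-1})^{-1}F_n$. Let $O_n$ and $L$ be given by Lemma \ref{lem:boundedPaths} for $H_n^2$ and $2^{-n}$, and put $L_n:=H_nLH_n$.

Call $H_ng$ an \emph{$n$-block} if $g.y_0\in O_n$. For $K\subseteq G$ let $S_n(K)$ be the union of $K$ and of all $n$-blocks linked to $K$ by a finite chain of overlapping $n$-blocks. Every $n$-block is contained in $S_n(K)$ or disjoint from it, and Lemma \ref{lem:boundedPaths} gives $S_n(K)\subseteq L_nK$.

Let $K_m$ be the closure of $S_1\circ\dots\circ S_m(F_m)$, and put $K':=S_n\circ\dots\circ S_m(F_m)$. Then $K'\subseteq K_m\subseteq L_1\cdots L_{n-1}\overline{K'}$. If an $n$-block $H_ng$ lies in $K'$, then $F_ng\subseteq K_m$. Otherwise its interior misses $\overline{K'}$, and hence $F_ng$ misses $K_m$.
\end{proof}

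\begin{proof}[Proof of Theorem \ref{the:flexibility}(i)]
Choose open sets $O_n'$ with $\overline{O_n'}\subseteq O_n$ and $\nu(O'_n)>1-2^{-n}$. Since $y_0$ is free and its orbit is null, compactness shows that every sufficiently small open ball $U_m$ around $y_0$ has the following properties, for all $g,g'\in F_mK_m$ and $u,u'\in U_m$.
\begin{itemize}
\item[(a)] $\nu(K_m.U_m)<2^{-m}$ and $d(g.u,g.y_0)<2^{-m}$.
\item[(b)] If $n\leq m$ and $g.u\in O_n'$, then $g.y_0\in O_n$.
\item[(c)] If $g.u=g'.u'$, then $d(g.x_0,g'.x_0)<2^{-m}$.
\end{itemize}
Let $U_m'$ be a concentric open ball of smaller radius and put $Y_m:=K_m.U_m'$. For different radii the boundaries of $U_m$ are disjoint, and so are those of $Y_m$. We can therefore choose the radii such that both boundaries are null for $\nu$ and for the image of $p$ under $g\mapsto g.y_0$.

Cover $\overline{Y_m}$ by finitely many sets $g_{m,j}.U_m$ with $g_{m,j}\in K_m$. For $y\in Y_m$ put $\sigma_m(y):=g_{m,j}.x_0$, where $j$ is least with $y\in g_{m,j}.U_m$. Define $\psi_n\colon X\to X$ by
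\[\psi_n(x):=\begin{cases}\sigma_m(\pi(x))&\text{if $m\geq n$ is least with }\pi(x)\in Y_m,\\ x&\text{if there is no such }m.\end{cases}\]
By (a) we have $\mu(\psi_n\neq\mathrm{id})\leq2^{-n+1}$. So the functions $f\circ\psi_n$, with $f$ in a countable dense subset of $C(X)$, generate the $\sigma$-algebra. Let $\mathcal{A}$ be the associated algebra of Proposition \ref{pro:model}.

\emph{The maps $\psi_n$ are nearly equivariant.} By (a) we have $d(\pi(\psi_n(x)),\pi(x))\leq2^{-n}$ for all $x$. We claim that
\begin{equation}\label{eq:nearlyEquivariant}
d(\psi_n(h.x),h.\psi_n(x))\leq2^{-n}\qquad\text{if }h\in F_n\text{ and }y:=\pi(x)\in O_n'.
\end{equation}
Let $m\geq n$ and suppose that $F_n.y$ meets $Y_m$, say $h'.y=g.u$ with $h'\in F_n$, $g\in K_m$ and $u\in U_m'$. By (b) we have $h'^{-1}g.y_0\in O_n$. The set $F_nh'^{-1}g$ contains $g$, so it lies in $K_m$ by Lemma \ref{lem:shapes}. Hence $F_n.y\subseteq Y_m$.

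It follows that $\psi_n(x)$ and $\psi_n(h.x)$ are defined by the same case and the same $m$. In the second case \eqref{eq:nearlyEquivariant} is trivial. In the first we have $\psi_n(x)=g.x_0$ and $\psi_n(h.x)=g'.x_0$, where $y=g.u$ and $h.y=g'.u'$ with $g,g'\in K_m$ and $u,u'\in U_m$. Then $hg.u=g'.u'$, and (c) gives the claim.

\emph{The elements of $\mathcal{A}$ are uniform.} Let $(E_i)$ be almost invariant and put $\nu_i:=\pi_*\mu_{E_i}$. Since $\nu_i\to\nu$, we can let $n(i)\to\infty$ so slowly that, for large $i$,
\[\nu_i(O'_{n(i)})>1-2^{-n(i)}\quad\text{and}\quad\nu_i(Y_m)<2^{-m}\text{ for all }m\leq n(i).\]
Put $\theta_i:=\psi_{n(i)}$. By \eqref{eq:nearlyEquivariant} these maps are asymptotically equivariant, so every cluster point of $((\theta_i)_*\mu_{E_i})$ is invariant and hence equal to $\mu$. Thus they form an approximation with $Z=X$ and $\theta=\mathrm{id}$.

As $d(\pi\circ\theta_i,\pi)\to0$ uniformly, the constant sequence $\chi\circ\pi$ satisfies $\chi\circ\pi\tends\chi\circ\pi$ for $\chi\in C(Y)$. By Lemma \ref{lem:calculus}(iii) this extends to all bounded $\nu$-almost everywhere continuous $\chi$, since these lie between continuous functions with nearly equal integrals.

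Now let $f\in C(X)$ and $n<M$. The sets $Y_n,\dots,Y_{M-1}$ and the maps $\sigma_n,\dots,\sigma_{M-1}$ determine two such functions $\chi_1,\chi_2$ with
\[f\circ\psi_n=\chi_1\circ\pi+(\chi_2\circ\pi)\cdot(f\circ\psi_M),\qquad0\leq\chi_2\leq1.\]
We have $\mu(\psi_M\neq\mathrm{id})\leq2^{-M+1}$ and, for large $i$,
\[\mu_{E_i}(\psi_M\neq\theta_i)\leq\sum_{M\leq m<n(i)}\nu_i(Y_m)\leq2^{-M+1}.\]
Since $f\circ\theta_i\tends f$ and $M$ is arbitrary, Lemma \ref{lem:calculus} gives $f\circ\psi_n\tends f\circ\psi_n$. By the same lemma every $f'\in\mathcal{A}$ satisfies $f'\tends f'$, and hence $\mu_{E_i}(f')\to\mu(f')$. So $\mathcal{A}$ defines a strictly ergodic model $\pi'\colon X'\to Y$.

\emph{The fibre over $y_0$ is a singleton.} For almost every $g$ the point $g.y_0$ avoids the boundaries of all $Y_m$ and all $g_{m,j}.U_m$, and it belongs to $Y_m$ for large $m$. For such $g$ we have $\psi_n(g.x)=\psi_n(g.x_0)$ whenever $\pi(x)$ is close enough to $y_0$. By dominated convergence each generator $f'$ of $\mathcal{A}$ thus converges to a constant $c$ as $\pi(x)\to y_0$. So for $\epsilon>0$ there is $\chi\in C(Y)$ with $\chi(y_0)=1$ and $\|(\chi\circ\pi)(f'-c)\|_\infty\leq\epsilon$. This shows that $f'$ equals $c$ on $\pi'^{-1}(y_0)$. Hence this fibre is a single point, and its orbit is a dense set of injectivity points.
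\end{proof}

\section{Models without injectivity points}\label{sec:noInjectivity}

\begin{proof}[Proof of Theorem \ref{the:flexibility}(ii)]
By Theorem \ref{the:relative} we may assume that $X$ is strictly ergodic. It suffices to find a strictly ergodic model $X'\to X$ of the identity in which no fibre is a singleton.

Fix a compact symmetric identity neighbourhood $V$. Since $G$ is not compact, there are $h_1,h_2,\ldots\in G$ with $h_i^{-1}h_j\notin V^2$ for $i\neq j$. Define increasing finite symmetric sets $Q_m:=\{h_i^{-1}h_j;\ i,j\leq r_m\}$, where $r_m\geq2^m\,\#Q_1\cdots\#Q_{m-1}$. The free points are dense. Choose free points $x_m$ such that every non-empty open set contains $x_m$ for infinitely many even and infinitely many odd $m$.

The set $V.x_m$ is compact, null and disjoint from its translates by $Q_m\setminus\{e\}$. We can thus recursively choose open Jordan sets $B_m\supseteq V.x_m$ and neighbourhoods $N_m$ of $x_m$ of diameter at most $2^{-m}$ such that
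\begin{gather*}
V.N_m\subseteq B_m,\qquad q.B_m\cap B_m=\emptyset\text{ for }q\in Q_m\setminus\{e\},\\
\#Q_k\cdot\mu(B_m)\leq2^{-m-2}\mu(N_k)\text{ for }k<m.
\end{gather*}
For $m<n$ define Jordan sets by the downward recursion
\[A^n_m:=B_m\setminus\bigcup_{m<l<n}Q_m.A^n_l.\]
Downward induction gives $A^{n+1}_m\Delta A^n_m\subseteq Q_m\cdots Q_{n-1}.B_n$. This set has measure at most $2^{-n}$, because $h_1.B_n,\dots,h_{r_n}.B_n$ are disjoint. So $A^n_m$ converges to a set $A_m$, and $A_m=B_m\setminus\bigcup_{l>m}Q_m.A_l$. In particular the $A_m$ are disjoint. Put
\[S:=\bigcup_{m\text{ even}}A_m,\qquad T_n:=\bigcup_{l\geq n}A_l.\]

The recursion shows that $q.T_n\cap T_n=\emptyset$ for $q\in Q_n\setminus\{e\}$, so $T_n$ has $r_n$ disjoint translates. Hence $\limsup_i\mu_{E_i}(g.T_n)\leq1/r_n$ for every $g$ and every almost invariant sequence, including $E_i=X$. As before we have $A_m\Delta A^n_m\subseteq Q_m\cdots Q_{n-1}.T_n$ for $m<n$. Therefore the Jordan set $S_n:=\bigcup_{m<n\text{ even}}A^n_m$ satisfies $\limsup_i\mu_{E_i}(S\Delta S_n)\leq2^{-n}$. For the approximation $\theta_i=\theta=\mathrm{id}$ this yields $\one_S\tends\one_S$. By Lemma \ref{lem:calculus} the algebra generated by $C(X)$ and the functions $\beta^*\one_S$ consists of uniform functions. Proposition \ref{pro:model} gives a strictly ergodic model $X'\to X$ of the identity.

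Let $\beta\in C_c(G)$ be a probability density supported in $V$ and put $f:=\beta^*\one_S$. We have $\mu(B_m\setminus A_m)\leq\mu(N_m)/4$ and $V.N_m\subseteq B_m$. Hence $\mu_{N_m}(f)\geq3/4$ for even $m$, and $\mu_{N_m}(f)\leq1/4$ for odd $m$. So the disjoint closed subsets $\{f\geq3/4\}$ and $\{f\leq1/4\}$ of $X'$ have dense images in $X$. By compactness both meet every fibre.
\end{proof}

We conclude with the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:equicontinuous}]
The action $Y$ is strictly ergodic, and its extensions are free. A minimal almost one-to-one extension is proximal, so it has the same maximal equicontinuous factor. Thus the first claim follows from Theorem \ref{the:flexibility}(i). For the second apply Theorem \ref{the:flexibility}(ii) to the identity of $Y$. The resulting factor map is topo-isomorphic. By \cite{FGL22}, a topo-isomorphic extension of an equicontinuous action $Y$ is mean equicontinuous and has $Y$ as its maximal equicontinuous factor. As there are no injectivity points, the extension is neither almost one-to-one nor regular. By \cite[Theorem 1.1]{Hau25} it is not diam-mean equicontinuous.
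\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
By ergodicity almost all points have the same stabilizer $N$, so the action of $G/N$ is free. If $G/N$ is compact, then $G/N$ itself is an equicontinuous model and there is nothing to prove. Otherwise Theorem \ref{the:absolute} gives the first claim.

The Kronecker factor has a minimal equicontinuous model $Y$, a rotation of a compact Abelian group, in which every stabilizer is the common kernel $N'\supseteq N$ of the eigenvalues. If $N'=N$, then Corollary \ref{cor:equicontinuous} applies to $G/N$. Conversely, in a strictly ergodic almost automorphic model $N'$ acts trivially on the maximal equicontinuous factor. It therefore fixes the dense set of injectivity points and acts trivially.
\end{proof}

\begin{thebibliography}{FHM78}

\bibitem[ACC05]{ACC05} F.~Alter, V.~Caselles and A.~Chambolle. A characterization of convex calibrable sets in $\mathbb{R}^N$. \emph{Math. Ann.} 332, 2005.

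\bibitem[BCL07]{BCL07} F.~B\'eguin, S.~Crovisier and F.~Le Roux. Construction of curious minimal uniquely ergodic homeomorphisms on manifolds: the Denjoy--Rees technique. \emph{Ann. Sci. \'Ecole Norm. Sup.} 40, 2007.

\bibitem[CFW81]{CFW81} A.~Connes, J.~Feldman and B.~Weiss. An amenable equivalence relation is generated by a single transformation. \emph{Ergodic Theory Dynam. Systems} 1, 1981.

\bibitem[DE74]{DE74} M.~Denker and E.~Eberlein. Ergodic flows are strictly ergodic. \emph{Adv. Math.} 13, 1974.

\bibitem[DG16]{DG16} T.~Downarowicz and E.~Glasner. Isomorphic extensions and applications. \emph{Topol. Methods Nonlinear Anal.} 48, 2016.

\bibitem[DL98]{DL98} T.~Downarowicz and Y.~Lacroix. Almost 1-1 extensions of Furstenberg--Weiss type and applications to Toeplitz flows. \emph{Studia Math.} 130, 1998.

\bibitem[Eke74]{Eke74} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47, 1974.

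\bibitem[FGL22]{FGL22} G.~Fuhrmann, M.~Gr\"oger and D.~Lenz. The structure of mean equicontinuous group actions. \emph{Israel J. Math.} 247, 2022.

\bibitem[FH18]{FH18} B.~Frej and D.~Huczek. Faces of simplices of invariant measures for actions of amenable groups. \emph{Monatsh. Math.} 185, 2018.

\bibitem[FHM78]{FHM78} J.~Feldman, P.~Hahn and C.~C.~Moore. Orbit structure and countable sections for actions of continuous groups. \emph{Adv. Math.} 28, 1978.

\bibitem[For74]{For74} P.~Forrest. On the virtual groups defined by ergodic actions of $\mathbb{R}^n$ and $\mathbb{Z}^n$. \emph{Adv. Math.} 14, 1974.

\bibitem[FW89]{FW89} H.~Furstenberg and B.~Weiss. On almost 1-1 extensions. \emph{Israel J. Math.} 65, 1989.

\bibitem[GJY21]{GJY21} F.~Garc\'ia-Ramos, T.~J\"ager and X.~Ye. Mean equicontinuity, almost automorphy and regularity. \emph{Israel J. Math.} 243, 2021.

\bibitem[Hau25]{Hau25} T.~Hauser. Mean diameter, regularity and diam-mean equicontinuity. arXiv preprint, October 2025.

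\bibitem[HR73]{HR73} G.~Hansel and J.-P.~Raoult. Ergodicit\'e, uniformit\'e et unique ergodicit\'e. \emph{Indiana Univ. Math. J.} 23, 1973.

\bibitem[Jac70]{Jac70} K.~Jacobs. Lipschitz functions and the prevalence of strict ergodicity for continuous-time flows. In \emph{Contributions to Ergodic Theory and Probability}. Springer, 1970.

\bibitem[Jew70]{Jew70} R.~I.~Jewett. The prevalence of uniquely ergodic systems. \emph{J. Math. Mech.} 19, 1970.

\bibitem[JZ]{JZ} C.~Jahel and A.~Zucker. Minimal model-universal flows for locally compact Polish groups. arXiv:2006.01710.

\bibitem[KPV15]{KPV15} D.~Kyed, H.~D.~Petersen and S.~Vaes. $L^2$-Betti numbers of locally compact groups and their cross section equivalence relations. \emph{Trans. Amer. Math. Soc.} 367, 2015.

\bibitem[Kri72]{Kri72} W.~Krieger. On unique ergodicity. In \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}. Univ. California Press, 1972.

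\bibitem[KST99]{KST99} A.~S.~Kechris, S.~Solecki and S.~Todorcevic. Borel chromatic numbers. \emph{Adv. Math.} 141, 1999.

\bibitem[Leh87]{Leh87} E.~Lehrer. Topological mixing and uniquely ergodic systems. \emph{Israel J. Math.} 57, 1987.

\bibitem[Mac62]{Mac62} G.~W.~Mackey. Point realizations of transformation groups. \emph{Illinois J. Math.} 6, 1962.

\bibitem[Nam64]{Nam64} I.~Namioka. F\o lner's conditions for amenable semi-groups. \emph{Math. Scand.} 15, 1964.

\bibitem[OW87]{OW87} D.~S.~Ornstein and B.~Weiss. Entropy and isomorphism theorems for actions of amenable groups. \emph{J. Analyse Math.} 48, 1987.

\bibitem[Wei85]{Wei85} B.~Weiss. Strictly ergodic models for dynamical systems. \emph{Bull. Amer. Math. Soc.} 13, 1985.

\bibitem[Wei25]{Wei25} B.~Weiss. On the Jewett--Krieger theorem for amenable groups. arXiv:2501.04445.

\bibitem[Zim84]{Zim84} R.~J.~Zimmer. \emph{Ergodic Theory and Semisimple Groups}. Birkh\"auser, 1984.

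\end{thebibliography}

\end{document}
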